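\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\an}{{\mathrm{an}}}

\title{Relative Sommese Vanishing without compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $\pi:X \to Y$ be a projective map of algebraic varieties in
characteristic $0$, with $X$ smooth of dimension $n$. If $\pi$ is
birational, then $\Omega^n_X$ has no higher direct images, by the
theorem of Grauert and Riemenschneider. For forms of lower degree,
the answer depends on the size of the fibers. D.~Kaledin \cite{K1}
proved the following relative version of the vanishing theorems of
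Kodaira-Nakano and Sommese:
$$
R^p\pi_*\Omega^q_X = 0 \qquad\text{for } p+q > \dim X \times_Y X.
$$

The proof in \cite{K1} passes to a normal crossing compactification
of $X$ and filters the twisted logarithmic forms by means of a flag
of subvarieties. It rests on Hironaka's resolution of singularities,
on Deligne's theory of the logarithmic de Rham complex, and on
Artin's vanishing theorem for constructible sheaves on affine
varieties. In \cite[Lemma 2.10]{K2} the statement is obtained from a
vanishing theorem of H.~Esnault and E.~Viehweg (see the account in
\cite[Theorem 1.9]{K3}). This shortens the text, but theorems of
that kind \cite{EV} are themselves proved by logarithmic Hodge
theory on compact manifolds. One can also use M.~Saito's direct
image theorem for Hodge modules, in the manner of \cite{PS}, which
takes much more machinery. Kaledin remarks in \cite{K1} that
resolution of singularities appears to be unavoidable.

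The purpose of this note is to give a short proof which uses none of
these results. We may take $Y$ affine over $\C$. Cutting by a
hyperplane and using induction, one sees that the sheaves in
question are supported on a finite set $S \subset Y$. This step is
also in \cite{K1}; our point is that once it is made, there is no
need to compactify. Put $E = \pi^{-1}(S)$. Then for
$l > \dim X \times_Y X$ we have
$$
\sum_{p+q=l}\dim H^p(X,\Omega^q_X) \;=\; \dim H^l_{DR}(X)
\;\leq\; \dim H^l(E,\C) \;=\; 0.
$$
The first equality is the Deligne-Illusie dimension count, carried
out on $X$ itself. The inequality comes from the theorem on formal
functions. The last group vanishes because $l > 2\dim E$. The only
input beyond the foundations of the subject is the decomposition
theorem of \cite{DI} in its basic, non-logarithmic form, which is
proved by a short \v{C}ech computation with liftings of Frobenius.

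\medskip

Several of the ideas are old. Deducing coherent vanishing from
topological vanishing goes back to C.~P.~Ramanujam \cite{R}.
Degeneration of the Hodge spectral sequence in high degrees on
certain non-compact manifolds was proved analytically by T.~Ohsawa
\cite{O}, and by reduction to positive characteristic by I.~Bauer
and S.~Kosarew \cite{BK}; finiteness of Hodge cohomology also takes
the place of properness in \cite{KP}. Lemma~\ref{count} is an
instance of this method, and we claim no originality for it.
Lemma~\ref{fiber} is related to the comparison between the
cohomology of $E$ and the de Rham cohomology of its formal
neighborhood \cite{H}, which \cite{K1} uses in an application of the
vanishing theorem. We do not need this comparison, only an easy
factorization through the constant sheaf, in the spirit of
\cite{BH}. What appears to be new is the use of Lemma~\ref{fiber},
together with Lemma~\ref{count}, to replace the entire global part
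of the earlier proofs.

\section{Statements and preliminaries.}

We prove the theorem of \cite{K1} in the following slightly more
general form.

\begin{theorem}\label{main}
Let $\pi:X \to Y$ be a proper map of schemes of finite type over a
field $k$ of characteristic $0$, with $X$ smooth over $k$. Then
$R^p\pi_*\Omega^q_X = 0$ whenever $p+q > \dim X \times_Y X$.
\end{theorem}

We write $H^l_{DR}(X) = \HH^l(X,\Omega^\bullet_X)$ for algebraic de
Rham cohomology. Cohomology with coefficients in $\C$ is taken in
the analytic topology. Apart from generic smoothness and the
holomorphic Poincar\'e Lemma, we quote the following.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item {\em Finiteness and formal functions} \cite[III, 3.2.1 and
4.1.5]{EGA}. Let $\G$ be a coherent sheaf on a scheme $Z$ proper
over a Noetherian ring $A$, and let $J \subset A$ be an ideal. Then
$H^p(Z,\G)$ is a finitely generated $A$-module, and its $J$-adic
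completion is $\varprojlim_r H^p(Z,\G/J^r\G)$.

\item {\em GAGA} \cite[XII, 4.3]{SGA}. A coherent sheaf on a proper
$\C$-scheme has the same cohomology as its analytification.

\item {\em Generic freeness} \cite[IV, 6.9.2]{EGA}. Let $R$ be a
Noetherian domain. A finitely generated module over a finitely
generated $R$-algebra becomes free over $R$ after inverting a
non-zero element of $R$.

\item {\em The Deligne-Illusie decomposition} \cite[Th\'eor\`eme
2.1]{DI}. Let $Z$ be a smooth scheme, not necessarily proper, over a
perfect field $\kappa$ with $\operatorname{char}\kappa > \dim Z$.
Assume that $Z$ has a smooth lifting to $W_2(\kappa)$, and let
$F:Z \to Z'$ be the relative Frobenius. Then $F_*\Omega^\bullet_Z
\cong \bigoplus_q\Omega^q_{Z'}[-q]$ in the derived category. Since
$Z'$ is the base change of $Z$ by an automorphism of $\kappa$, this
gives
$$
\dim_\kappa H^l_{DR}(Z) = \sum_{p+q=l}\dim_\kappa H^p(Z,\Omega^q_Z).
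$$
\end{enumerate}

Theorem~\ref{main} is local on $Y$, and composing $\pi$ with a
closed embedding does not change $X \times_Y X$. So we may take $Y$
to be an affine space. The data then descend to a finitely generated
subfield of $k$, which embeds into $\C$. Field extensions affect
neither dimensions nor the vanishing of cohomology. Therefore we
assume from now on that
$$
k = \C, \qquad Y = \A^m = \operatorname{Spec} A, \qquad
A = \C[t_1,\dots,t_m],
$$
and we put $n = \dim X$. For a coherent sheaf $\G$ on $X$, the sheaf
$R^p\pi_*\G$ corresponds to the finitely generated $A$-module
$H^p(X,\G)$. This module is finite-dimensional over $\C$ if and only
if its support is finite.

The first lemma lets us replace the topology of $X$ by that of
finitely many fibers.

\begin{lemma}\label{fiber}
Fix an integer $l$ and a finite set $S \subset Y$ of closed points,
and let $E = \pi^{-1}(S)$. If the modules $H^p(X,\Omega^q_X)$ with
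$p+q=l$ are supported on $S$, then the restriction map
$H^l_{DR}(X) \to H^l(E,\C)$ is injective.
\end{lemma}

\begin{proof}
Let $J \subset A$ be the ideal of $S$. If $\G$ is coherent and
$H^p(X,\G)$ is supported on $S$, then
\begin{equation}\label{zero}
H^p(X,J^r\G) \to H^p(X,\G) \quad\text{is zero for } r \gg 0.
\end{equation}
Indeed, $H^p(X,\G)$ is finite-dimensional and equal to its $J$-adic
completion. By (a), the kernels of its maps to $H^p(X,\G/J^r\G)$
form a decreasing sequence with zero intersection, so they vanish
for large $r$.

We construct a subcomplex $K^\bullet \subset \Omega^\bullet_X$ with
terms $K^q = J^{a_q}\Omega^q_X$, $a_q \geq 1$, by descending
induction on $q$, so that each map $\HH^l(X,K^{\geq q}) \to
H^l_{DR}(X)$ is zero. Start with $K^{n+1}=0$ and $a_{n+1}=1$. Given
$K^{>q}$, let $\G = J^{a_{q+1}+1}\Omega^q_X$. By the Leibniz rule
$d\G \subset K^{q+1}$, so adding $\G$ to $K^{>q}$ in degree $q$
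gives a subcomplex $L^\bullet \subset \Omega^\bullet_X$. We have an
exact sequence
$$
\HH^l(X,K^{>q}) \to \HH^l(X,L^\bullet) \to H^{l-q}(X,\G).
$$
Since $\G = \Omega^q_X$ outside $E$, the last term is supported on
$S$. Put $K^q = J^r\G$, with $r$ as in \eqref{zero} for $p=l-q$. The
image of $\HH^l(X,K^{\geq q})$ in the middle term then maps to zero
on the right. Hence it comes from $\HH^l(X,K^{>q})$ and dies in
$H^l_{DR}(X)$. This completes the induction.

Let $Q^\bullet = \Omega^\bullet_X/K^\bullet$, and let
$Q^\bullet_{\an}$ be the corresponding quotient of the holomorphic
de Rham complex $\Omega^\bullet_{\an}$ of $X^{\an}$. By
construction, $H^l_{DR}(X)$ injects into $\HH^l(X,Q^\bullet)$. Each
$Q^q$ is a coherent sheaf on an infinitesimal neighborhood of $E$,
which is proper over $\C$. Applying (b) term by term, we get
$\HH^l(X,Q^\bullet) \cong \HH^l(E^{\an},Q^\bullet_{\an})$. The
resulting injection factors as
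$$
H^l_{DR}(X) \to \HH^l(E^{\an},i^{-1}\Omega^\bullet_{\an}) \to
\HH^l(E^{\an},Q^\bullet_{\an}),
$$
where $i^{-1}$ is the topological restriction of sheaves from
$X^{\an}$ to $E^{\an}$. By the Poincar\'e Lemma on $X^{\an}$, the
middle group is $H^l(E,\C)$.
\end{proof}

The second lemma says that the argument of \cite{DI} still works for
our non-compact $X$ in a range of degrees where Hodge cohomology is
finite-dimensional.

\begin{lemma}\label{count}
Let $\delta$ be an integer such that $H^p(X,\Omega^q_X)$ is
finite-dimensional whenever $p+q > \delta$. Then for every
$l > \delta$ we have
\begin{equation}\label{hodge}
\dim H^l_{DR}(X) = \sum_{p+q=l}\dim H^p(X,\Omega^q_X).
\end{equation}
\end{lemma}

\begin{proof}
Choose a finitely generated subring $R \subset \C$ and a proper
model $X_R \to \A^m_R$ of $\pi$, with $X_R$ smooth over $R$ of
relative dimension $\leq n$. We are free to invert finitely many
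non-zero elements of $R$. Thus we may assume that $R$ is smooth over
$\Z[1/n!]$ and, by (a) and (c), that all the $R$-modules
$H^p(X_R,\Omega^q_{X_R/R})$ are free. Flat base change to $\C$ shows
that those with $p+q > \delta$ have finite rank. By the Hodge-de
Rham spectral sequence, the $R$-modules $H^l_{DR}(X_R/R)$ with
$l > \delta$ are then finitely generated, so we may assume that they
are free as well.

A finite affine cover of $X_R$ computes Hodge and de Rham cohomology
by bounded \v{C}ech complexes of flat $R$-modules. If such a complex
has free cohomology in all degrees $\geq j$, then its cohomology in
these degrees commutes with any base change, by the K\"unneth
spectral sequence. Let $\kappa$ be the residue field of a maximal
ideal of $R$. It follows that for $l > \delta$, neither side of
\eqref{hodge} changes when we replace $X$ with $X_\kappa = X_R
\otimes_R \kappa$.

The field $\kappa$ is finite, of characteristic $> n$. Since $R$ is
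smooth over $\Z$, the map $R \to \kappa$ lifts to $W_2(\kappa)$, and
hence so does $X_\kappa$. Now apply (d).
\end{proof}

\section{Proofs.}

It remains to check the finiteness assumption of the two lemmas.
This is the reduction of \cite[Lemma 2.1]{K1}; we prove it using one
coordinate hyperplane at a time. Put $\delta = \dim X \times_Y X$.

\begin{lemma}\label{slice}
Assume that Theorem~\ref{main} holds for smooth schemes of dimension
$< n$. Then $H^p(X,\Omega^q_X)$ has finite support whenever
$p+q > \delta$.
\end{lemma}

\begin{proof}
Let $t$ be one of the coordinates $t_1,\dots,t_m$. For all but
finitely many $c \in \C$, the subscheme $W = \{t=c\} \subset X$ is a
smooth divisor, possibly empty, and $t-c$ does not vanish
identically on any irreducible component of $X \times_Y X$. For such
$c$ we have $\dim W \times_Y W \leq \delta-1$. By assumption, this
gives
$$
H^p(W,\Omega^{q-1}_W) = H^p(W,\Omega^q_W) = 0.
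$$
Consider the exact sequences
\begin{gather*}
0 \to \Omega^{q-1}_W \xrightarrow{\ dt\wedge\ } \Omega^q_X|_W \to
\Omega^q_W \to 0,\\
0 \to \Omega^q_X \xrightarrow{\ t-c\ } \Omega^q_X \to
\Omega^q_X|_W \to 0.
\end{gather*}
The first shows that $H^p(W,\Omega^q_X|_W)=0$. The second then shows
that $t-c$ acts surjectively on $H^p(X,\Omega^q_X)$. By Nakayama's
Lemma, the support of this module misses the hyperplane $t=c$. Thus
every coordinate takes only finitely many values on the support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use induction on $\dim X$, starting with the empty scheme. By
Lemma~\ref{slice}, all the modules $H^p(X,\Omega^q_X)$ with
$p+q > \delta$ are supported on one finite set $S \subset Y$. Let
$E = \pi^{-1}(S)$. For each $y \in S$, the product $\pi^{-1}(y)
\times \pi^{-1}(y)$ lies in $X \times_Y X$. Hence the real dimension
of $E$ is at most $\delta$, and $H^l(E,\C)=0$ for $l > \delta$. For
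these $l$, Lemma~\ref{fiber} gives $H^l_{DR}(X)=0$, and
Lemma~\ref{count} gives $H^p(X,\Omega^q_X)=0$ whenever $p+q=l$.
\end{proof}

\section{Applications.}

The same two lemmas also compute some of the groups which do not
vanish. As an illustration, we recover a formula familiar from the
Hodge theory of strongly pseudoconvex manifolds (cf.\ \cite{O},
\cite{BK}).

\begin{theorem}\label{isol}
Assume that $\pi$ is finite over the complement of a finite set
$S \subset Y$, and let $E = \pi^{-1}(S)$. Then for every $l > n$ we
have
$$
\sum_{p+q=l}\dim H^p(X,\Omega^q_X) = \dim H^l(E,\C).
$$
\end{theorem}

\begin{proof}
If $p+q > n$, then $p > 0$ or $\Omega^q_X=0$, so
$H^p(X,\Omega^q_X)$ is supported on $S$. Lemma~\ref{count} with
$\delta=n$ and Lemma~\ref{fiber} give the inequality $\leq$.
Conversely, by proper base change and the Poincar\'e Lemma,
$H^l(E,\C)$ is the sum of the stalks of
$R^l\pi^{\an}_*\Omega^\bullet_{\an}$ at the points of $S$. The
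relative form of GAGA \cite[XII, 4.2]{SGA} says that
$R^p\pi^{\an}_*\Omega^q_{\an} = (R^p\pi_*\Omega^q_X)^{\an}$. The
Hodge-de Rham spectral sequence for these stalks therefore gives the
inequality $\geq$.
\end{proof}

In this situation $\dim X \times_Y X = \max(n,2\dim E)$. If
$2\dim E > n$, we can take $l = 2\dim E$, and then $H^l(E,\C) \neq
0$. So for every such map, the bound in Theorem~\ref{main} is sharp.

\end{document}
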